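\documentclass[aps,prb,preprint]{revtex4-1}
\usepackage{amsmath}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Fluctuation Theorem and Microreversibility in the Shot Noise
Regime of an Interacting Coherent Conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuation theorem (FT) ties the nonlinear conductance of a
mesoscopic conductor in a magnetic field to its noise at $|eV|\ll k_BT$.
We extend this relation to any ratio $eV/k_BT$. The extension holds
through second order in voltage and temperature for conductors with a
Fermi-liquid ground state, at any interaction strength and for any number
of channels and terminals. In a single-mode conductor with conductance
$ge^2/h$, the field-antisymmetric current has the Fano factor $3-2g$,
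which allows a test of microreversibility at zero temperature. For weak
tunneling we obtain a relation that needs neither a Fermi liquid nor a
small bias.
\end{abstract}

\maketitle

\section{Introduction}

Noise is one of the few quantities for which general laws survive when a
conductor is driven out of equilibrium. For independent electrons, the
scattering theory describes the whole crossover from thermal noise to shot
noise~\cite{Blanter}. For interacting electrons, the main source of such
laws is the fluctuation theorem
(FT)~\cite{Tobiska,SaitoUtsumi,Andrieux}. Its most characteristic
predictions concern the part of the two-terminal current that is odd in
the magnetic field $B$, which exists only because of the
interaction~\cite{Sanchez}.

Let the current and the noise power be expanded in the bias voltage $V$,
\begin{equation}
I=G_1V+\frac{1}{2!}G_2V^2+\cdots,\qquad
S=S_0+S_1V+\frac{1}{2!}S_2V^2+\cdots,
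\end{equation}
and write $X^{S,A}=X(B)\pm X(-B)$ for any quantity $X$. Saito and
Utsumi~\cite{SaitoUtsumi} deduced from FT that
\begin{equation}
S_0=4k_BTG_1,\qquad S_1^S=2k_BTG_2^S,\qquad S_1^A=6k_BTG_2^A .
\label{known}
\end{equation}
F\"orster and B\"uttiker~\cite{Forster} pointed out that the last relation
requires microreversibility away from equilibrium. Nakamura {\it et
al.}~\cite{NakamuraPRL,NakamuraPRB} rederived Eq.~(\ref{known}) in a
tunneling model and used it to test microreversibility in an Aharonov-Bohm
(AB) ring, with semiquantitative agreement.

The relations have since been organized to all orders~\cite{Barbier}. They
have been examined for quantum dots and
interferometers~\cite{UtsumiSaito,Lim}, for macroscopic
conductors~\cite{Nagaev}, and recently for superconducting
fluctuations~\cite{Levchenko}. They remain relations among derivatives at
$V=0$, so that any finite number of them describes only $|eV|\ll k_BT$.
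At finite $eV/k_BT$, the general formula $S=2eI\coth(eV/2k_BT)$ holds to
lowest order in tunneling~\cite{Tunnel}, but there the antisymmetric
current vanishes. Other finite-bias results concern particular models. The
closest to ours are the Hartree theory of an AB
interferometer~\cite{UtsumiSaito} and the Fermi-liquid theories of Kondo
and Anderson dots~\cite{Mora,Oguri}, the latter in geometries with
$G_2^A=0$. To our knowledge, no model-independent relation for the
antisymmetric noise at finite $eV/k_BT$ has been given.

In this paper we show that, if the ground state of the conductor is a
local Fermi liquid,
\begin{equation}
S(V,B,T)=\frac{4k_BT}{V}\bigl[2I(V,B)-I(V,-B)\bigr]
+\cL\!\left(\frac{|eV|}{2k_BT}\right)S(V,B,0)+O(\epsilon^3).
\label{main}
\end{equation}
Here $\cL(x)=\coth x-1/x$, $\epsilon=\max(|eV|,k_BT)$, and the error is
uniform in $eV/k_BT$. The terms of order $\epsilon$ give the usual
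scattering formula. The terms of order $\epsilon^2$ contain the rectified
current and its noise, and they reduce to Eq.~(\ref{known}) for
$|eV|\ll k_BT$. In Sec.~II we derive the counting statistics for weak
tunneling, for weak interaction, and for arbitrary interaction at low
energy. In Sec.~III we deduce Eq.~(\ref{main}) and its multiterminal form,
and we show that in a single-mode conductor the antisymmetric noise is
fixed by $G_1$ and $G_2^A$ alone.

\section{Fluctuation Theorem at Finite Bias}

\subsection{Consequences of the symmetry alone}

Two reservoirs have a common temperature $k_BT=1/\beta$ and chemical
potentials with $\mu_L-\mu_R=eV$. Let $P(Q)$ be the probability that $Q$
electrons pass from left to right in a time $\tau$. We define
\begin{equation}
Z=\sum_Q P(Q)e^{\lambda Q},\qquad
F(\lambda,B)=\lim_{\tau\to\infty}\tau^{-1}\ln Z ,
\end{equation}
so that $I=e\,\partial_\lambda F$ and $S=2e^2\partial_\lambda^2F$ at
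$\lambda=0$. Microreversibility gives FT in the
form~\cite{SaitoUtsumi,Andrieux}
\begin{equation}
F(\lambda,-B)=F(-\lambda-A,B),\qquad A=\beta eV .
\label{FT}
\end{equation}

This symmetry cannot by itself relate $S$ to $I$ at finite $A$. With
$\zeta=\lambda(\lambda+A)$, the functions
\[
F^S=\zeta h_0(A)+\zeta^2h_1(A),\qquad
F^A=(2\lambda+A)\,[\zeta k_0(A)+\zeta^2k_1(A)]
\]
satisfy Eq.~(\ref{FT}) and $F(0,B)=0$ for arbitrary smooth $h_i$ and
$k_i$. They give $I^S=eAh_0$ and $I^A=eA^2k_0$, while
$S^S=4e^2(h_0+A^2h_1)$ and $S^A=4e^2(3Ak_0+A^3k_1)$. For a given current,
the symmetry thus leaves $S^S$ free from order $V^2$ on and $S^A$ free
from order $V^3$ on.

The additional fact that we use is that the leading field asymmetry
involves only two electrons at a time. It will be expressed through
\begin{equation}
\xi=\frac{\cosh(\lambda+A/2)-\cosh(A/2)}{\sinh(A/2)},\qquad
\xi'=\partial_\lambda\xi=\frac{\sinh(\lambda+A/2)}{\sinh(A/2)} .
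\end{equation}
Under $\lambda\to-\lambda-A$, $\xi$ is even and $\xi'$ is odd. For small
$\lambda$,
\begin{equation}
\xi=\lambda+\frac{\lambda^2}{2}\coth\frac A2+\cdots,\qquad
\xi\xi'=\lambda+\frac{3\lambda^2}{2}\coth\frac A2+\cdots .
\label{xiexp}
\end{equation}

\subsection{Weak tunneling case}

Consider $H=H_0+\gamma(O+O^\dagger)$, where $O$ moves one electron from
left to right. The Hamiltonian $H_0$ conserves the electron number on each
side and may contain any interaction. We assume that $F$ can be expanded
in $\gamma$, term by term, with finite coefficients through fourth order.

An amplitude that transfers $Q$ electrons contains at least $|Q|$
tunneling operators, so $P(Q)=O(\gamma^{2|Q|})$. The coefficient of
$\gamma^j$ in $Z$ therefore contains only $e^{k\lambda}$ with
$|k|\le j/2$. This property is preserved under multiplication of series,
and hence it holds for $\ln Z$. Through fourth order we may write
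$F^A=\sum_{|k|\le2}r_ke^{k\chi}$ with $\chi=\lambda+A/2$.
Equation~(\ref{FT}) makes $F^A$ odd in $\chi$, which gives
\[
F^A=2\sinh\chi\,(r_1+2r_2\cosh\chi).
\]
For $A\neq0$, the normalization $F^A(0)=0$ requires
$r_1=-2r_2\cosh(A/2)$. Since $r_2$ starts at order $\gamma^4$, there is no
asymmetry at lower order. At order $\gamma^4$ we have
$F^A=(I^A/e)\,\xi\xi'$, and Eq.~(\ref{xiexp}) yields
\begin{equation}
S^A(V)=6e\,I^A(V)\coth\frac{eV}{2k_BT}.
\label{tunnel}
\end{equation}
This holds at any bias, whatever the form of $I^A(V)$. The coefficient $6$
in Eq.~(\ref{known}) is thus the low-bias limit of a Fano factor equal to
three.

\subsection{Weak interaction case}

We next allow arbitrary transmission. The conductor has a finite number of
orbitals $d_i$, spin included. It is attached to noninteracting wires and
has the interaction
$H_{\rm int}=\frac14\sum U_{ij;kl}\,d_i^\dagger d_j^\dagger d_ld_k$, with
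$U$ antisymmetric in each pair of indices. The noninteracting problem has
the scattering matrix $s(E)$ and no bound states. Then
$d_i=\int dE\,[\psi_Ea(E)]_i$, where the columns of $\psi_E$ are the
incoming scattering states and the operators $a(E)$ are normalized to
$\delta(E-E')$.

Let $\Pi$ be the projector on the channels of the left wire. The matrix
$\tilde\Pi=s^\dagger\Pi s$ projects on the incoming states that leave to
the left. If $N_{\rm in}$ and $N_{\rm out}$ are the particle numbers that
belong to $\Pi$ and $\tilde\Pi$, then at long times
\begin{equation}
Z={\rm Tr}\,[YWXW^\dagger],\qquad
X=\hat\rho\,e^{\lambda N_{\rm in}},\quad Y=e^{-\lambda N_{\rm out}} .
\label{Z}
\end{equation}
Here $W$ is the evolution operator in the interaction picture, and
$\hat\rho$ fills the incoming states with the Fermi functions
$f=f_L\Pi+f_R(1-\Pi)$. The operators $X$ and $Y$ are Gaussian, with the
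one-particle matrices $x=e^{\lambda\Pi}f/(1-f)$ and
$y=e^{-\lambda\tilde\Pi}$. Wick's theorem therefore applies, as in the
derivation of the Levitov-Lesovik formula~\cite{Levitov,Klich}. Operators
in $W$ are averaged with $XY$ and have the occupation matrix
\begin{equation}
n=x(x+y^{-1})^{-1}=(1-f+fw)^{-1}fw,\qquad
w=e^{\lambda\Pi}e^{-\lambda\tilde\Pi}.
\label{n}
\end{equation}
Operators in $W^\dagger$ are averaged with $YX$, which gives $n^\dagger$
for real $\lambda$.

The polar decomposition of $s$ splits the problem into eigenchannels $m$
with transmissions $\cT_m=1-\cR_m$. In each of them
\[
\Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\tilde\Pi=\begin{pmatrix}\cR&\sqrt{\cR\cT}\\
\sqrt{\cR\cT}&\cT\end{pmatrix}.
\]
We insert $y^{-1}=1+(e^\lambda-1)\tilde\Pi$ in Eq.~(\ref{n}) and find
\[
n=\frac1D\begin{pmatrix}f_L+\cT u&-\sqrt{\cR\cT}\,u\\
\sqrt{\cR\cT}\,v&f_R+\cT v\end{pmatrix},
\]
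where $u=f_L(1-f_R)(e^\lambda-1)$, $v=f_R(1-f_L)(e^{-\lambda}-1)$, and
$D=\det(1-f+fw)=1+\cT(u+v)$. Put $\Delta=f_L-f_R$. The identity
$f_L(1-f_R)=e^Af_R(1-f_L)$ gives $u+v=\Delta\xi$ and
$\Delta+u-v=\Delta\xi'$. In terms of the Hermitian matrices
\begin{equation}
J=\Pi-\tilde\Pi,\qquad M=\Pi+\tilde\Pi-1,\qquad C=i[\Pi,\tilde\Pi],
\end{equation}
for which $J^2=\cT$ in each block, the result reads
\begin{equation}
n=\frac12+\frac{f_L+f_R-1+\Delta\,(M+\xi'J+i\xi C)}{2D},\qquad
D=1+\xi\Delta J^2 .
\label{key}
\end{equation}
This formula also covers unpaired, totally reflected channels, where
$J=C=0$. It has two useful features. Only the term with $C$ is
anti-Hermitian, and only the term with $J$ is odd under
$\lambda\to-\lambda-A$.

To zeroth order in $U$, $F$ is the Levitov-Lesovik function
\begin{equation}
F_0=\frac1{2h}\int dE\,\tr\ln(1+\xi\Delta J^2).
\label{F0}
\end{equation}
For the first order, define the symmetric bilinear form
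$\cU(\varrho,\sigma)=\sum U_{ij;kl}\varrho_{ki}\sigma_{lj}$, which is real
on Hermitian matrices. The average of $H_{\rm int}$ with $XY$ is
$\cU(\varrho,\varrho)/2$, where
$\varrho=\int dE\,\psi_En\psi_E^\dagger$. We write
$\varrho=\varrho'+i\varrho''$ with Hermitian $\varrho'$ and $\varrho''$.
Expansion of $W$ and $W^\dagger$ in Eq.~(\ref{Z}) gives
\begin{equation}
F_1=\frac{i}{2\hbar}\bigl[\cU(\varrho^\dagger,\varrho^\dagger)
-\cU(\varrho,\varrho)\bigr]=\frac2\hbar\,\cU(\varrho'',\varrho').
\label{F1}
\end{equation}
Let $C_m(E)$ denote $\psi_EC\psi_E^\dagger$ with $C$ restricted to the
block $m$, and define $J_m$ and $M_m$ likewise. Equations~(\ref{FT}),
(\ref{key}), and (\ref{F1}) yield
\begin{equation}
F^A=\frac{\xi\xi'}{\hbar}\sum_{mm'}\int dE\,dE'\,
\frac{\Delta(E)\Delta(E')}{D_m(E)D_{m'}(E')}\,
\cU\bigl(C_m(E),J_{m'}(E')\bigr).
\label{weak}
\end{equation}
This is the complete antisymmetric statistics to first order in $U$,
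exchange included, at any voltage and temperature.

\subsection{Arbitrary interaction case}

We now keep all orders in $U$ and expand in $\epsilon$ instead. The bias
is applied as $\mu_{L,R}=\mu+(\eta\pm\frac12)eV$ with fixed
$|\eta|\le\frac12$, and $\omega=E-\mu$. By a local Fermi liquid we mean
that the time-ordered functions of the ground state at $V=0$ have the
following standard properties~\cite{Nozieres,Hewson}.

(i) The self-energy is $\Sigma(0)+(1-z^{-1})\omega+O(\omega^2)$, where the
matrix $\Sigma(0)$ is Hermitian and $z$ is positive definite.

(ii) The four-point vertex is $\Gamma(0)+O(|\omega|)$, where $\Gamma(0)$
is Hermitian and $|\omega|$ is the largest of its frequencies.

(iii) All connected amputated functions are bounded by polynomials in
their frequencies.

Following renormalized perturbation theory~\cite{Hewson}, we add the first
two terms of the self-energy to the free action and subtract them from the
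interaction. After the rescaling $d=z^{1/2}\tilde d$, the free action
describes a noninteracting quasiparticle conductor. From here on $s$,
$\psi_E$, and $\cT_m$ refer to this conductor. We take it to have no bound
states, with $s$ and $\psi_E$ bounded, and smooth near $\mu$. The rest of
the action acts on each branch of the time contour separately and does not
depend on $\lambda$, $V$, or $T$.

We split each propagator into two parts. The first is the ground-state
propagator within one branch. We call the remainder a soft line. Up to
constant factors, a soft line is $\psi_E(\cdots)\psi_E^\dagger$, where the
matrix in the middle is $\delta n=n-\theta(-\omega)$ on the forward
branch, $\delta n^\dagger$ on the backward branch, and $ny^{-1}$ or
$y(1-n)$ between the branches. The inverse in Eq.~(\ref{n}) is bounded
uniformly in $E$ and $A$. Indeed, $D\ge e^{-|\lambda|}$ for real
$\lambda$, and $w$ is close to $1$ for small complex $\lambda$. Since
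$1-n=(1-f+fw)^{-1}(1-f)$, we obtain
\begin{equation}
\|n\|\le\kappa\min(1,e^{-\omega/\epsilon}),\quad
\|1-n\|\le\kappa\min(1,e^{\omega/\epsilon}),\quad
\|\delta n\|\le\kappa e^{-|\omega|/\epsilon},
\label{bounds}
\end{equation}
with a constant $\kappa$ independent of $V$ and $T$.

These bounds confine all soft lines to low energy. For a line between the
branches, set $\nu=\omega$ if it contains $n$ and $\nu=-\omega$ if it
contains $1-n$. Energy conservation on the forward branch gives
$\sum\nu=0$, so the positive $\nu$ add up to $\frac12\sum|\nu|$. The
product of all soft lines in a diagram is therefore bounded by a constant
times $\exp(-\sum|\omega|/2\epsilon)$.

Summing over the ground-state lines turns each connected vacuum diagram
into a set of blocks joined by soft lines. Each block is an exact
connected amputated ground-state function on one branch. Diagrams without
soft lines cancel between the branches. If block $j$ has $2k_j$ legs, the
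diagram has $1+\sum_j(k_j-1)$ independent frequencies, and each of them
gives a factor $\epsilon$. By (i), every two-leg block gives a further
factor $\epsilon^2$. By (iii), a diagram with $N_2$ two-leg blocks is then
\begin{equation}
O\bigl(\epsilon^{\,1+\sum_j(k_j-1)+2N_2}\bigr).
\end{equation}
The exponent is at least three unless the diagram consists of a single
four-leg block. By (ii), that block may be replaced by its value at zero
frequency with an error $O(\epsilon^3)$. It then gives Eq.~(\ref{F1}),
with $n$ replaced by $\delta n$ and $\cU$ replaced by the form
$\tilde\cU$ built from $\Gamma(0)$ with $z^{1/2}$ on each leg. As usual in
Fermi-liquid theory, this estimate holds diagram by diagram to all orders.
We do not address the convergence of the series.

It remains to do the energy integrals. With $t=\beta(\omega-\eta eV)$ we
have $\Delta=\sinh(A/2)/[\cosh(A/2)+\cosh t]$, which is even in $t$,
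whereas $f_L+f_R-1$ is odd. For $\cT_m$ taken at $E=\mu$,
\begin{equation}
K_m\equiv\int dE\,\frac{\Delta}{D_m}
=2k_BT\sinh\frac A2\,\frac{\theta_m}{\sinh\theta_m},\qquad
\cosh\theta_m=\cR_m\cosh\frac A2+\cT_m\cosh\Bigl(\lambda+\frac A2\Bigr).
\end{equation}
In Eq.~(\ref{F1}) we may evaluate $s$ and $\psi_E$ at $E=\mu$, again with
an error $O(\epsilon^3)$. The terms odd in $t$ drop out, and
Eq.~(\ref{key}) gives in the block $m$
\[
\int dE\,\delta n=\eta eV+\tfrac12K_m\,(M+\xi'J+i\xi C).
\]
In Eq.~(\ref{F0}) we expand $J^2$ to first order in $\omega$ and use
$\int dE\,\omega\Delta/D_m=\eta eVK_m$. The sum is
\begin{align}
F={}&\frac{k_BT}{h}\sum_m\Bigl(\theta_m^2-\frac{A^2}{4}\Bigr)
+\eta eV\xi\sum_mc_mK_m\nonumber\\
&+\xi\sum_{mm'}(a_{mm'}+\xi'b_{mm'})K_mK_{m'}+O(\epsilon^3),
\label{FCS}
\end{align}
where
\begin{gather}
a_{mm'}=\frac{\tilde\cU(C_m,M_{m'})}{2\hbar},\qquad
b_{mm'}=\frac{\tilde\cU(C_m,J_{m'})}{2\hbar},\nonumber\\
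c_m=\frac{{\rm tr}_m\,\partial_E(J^2)}{2h}
+\frac{\tilde\cU(C_m,\psi_\mu\psi_\mu^\dagger)}{\hbar},
\label{abc}
\end{gather}
and ${\rm tr}_m$ is the trace over the block $m$. These real coefficients
are properties of the ground state. The entire dependence on $\lambda$,
$V$, and $T$ in Eq.~(\ref{FCS}) is explicit. Because Eq.~(\ref{bounds})
holds in a complex disk around $\lambda=0$, with $n^\dagger$ continued
analytically, the error estimate also holds for each cumulant.

At fixed $A$ and real $\lambda$, Eq.~(\ref{FT}) holds at each order of
$\epsilon$. Every factor in Eq.~(\ref{FCS}) except $\xi'$ is even under
$\lambda\to-\lambda-A$. Reversing the field is therefore equivalent to
changing the sign of the $b$ term. This identity between explicit
functions extends to $T=0$ by continuity. It is the only step in this
subsection that uses microreversibility.

\section{Magnetic Field Asymmetry of the Shot Noise}

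\subsection{Two-terminal conductors}

We abbreviate $\cL=\cL(A/2)$. From $\int dE\,\Delta=eV$ and
$\int dE\,\Delta^2=eV\cL$ we have
$K_m=eV[1-\lambda\cT_m\cL+O(\lambda^2)]$. Equations~(\ref{xiexp}) and
(\ref{FCS}) then give, up to $O(\epsilon^3)$,
\begin{align}
I(V,\pm B)&=I_+\pm I_-,\label{I}\\
S(V,B,T)&=2e(I_++3I_-)\coth(A/2)-2e\,p(V)\,\cL,\label{S}
\end{align}
where
\begin{align*}
I_+&=\frac{e^2V}{h}\sum_m\cT_m
+e^3V^2\Bigl[\eta\sum_mc_m+\sum_{mm'}a_{mm'}\Bigr],\qquad
I_-=e^3V^2\sum_{mm'}b_{mm'},\\
p(V)&=\frac{e^2V}{h}\sum_m\cT_m^2+2e^3V^2\Bigl[\eta\sum_mc_m\cT_m
+\sum_{mm'}(a_{mm'}+b_{mm'})(\cT_m+\cT_{m'})\Bigr].
\end{align*}
None of $I_+$, $I_-$, and $p$ depends on temperature. We substitute
$\coth(A/2)=2k_BT/eV+\cL$ in Eq.~(\ref{S}) and obtain
\[
S=\frac{4k_BT}{V}(I_++3I_-)+2e(I_++3I_--p)\,\cL .
\]
By Eq.~(\ref{I}), $I_++3I_-=2I(V,B)-I(V,-B)$. At $T=0$ the first term
vanishes and $\cL={\rm sgn}(eV)$, so the second term equals
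$|\cL|\,S(V,B,0)$. This establishes Eq.~(\ref{main}).

The factor $k_BT/V$ does not enlarge the error at small bias. The
estimates of Sec.~II\,D persist for complex $|A|\le1$ and small $\lambda$,
and the remainder of $I$ vanishes at $A=0$. By the Schwarz lemma this
remainder is $O(|A|\epsilon^3)$.

The antisymmetric part of Eq.~(\ref{S}) is
\begin{equation}
S^A=4e^4V^2\sum_{mm'}b_{mm'}
\bigl[3\coth(A/2)-2(\cT_m+\cT_{m'})\cL\bigr],\qquad
G_2^A=4e^3\sum_{mm'}b_{mm'} .
\label{SA}
\end{equation}
It does not depend on $\eta$. Closed channels do not contribute, because
$C_m=J_m=0$ for them. The diagonal terms $b_{mm}$ vanish as well. To see
this, note that on the two modes of one block any two-body interaction has
the form $U_0a_1^\dagger a_2^\dagger a_2a_1$. Its bilinear form is
$U_0(\tr\varrho\,\tr\sigma-\tr\varrho\sigma)$, and
$\tr C=\tr J=\tr CJ=0$ in the block.

Suppose now that only two eigenchannels transmit. This is the case when
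one of the contacts carries a single orbital mode with its two spin
states. Spin degeneracy is not required. Only $b_{12}$ and $b_{21}$
remain, and both appear in Eq.~(\ref{SA}) with $\cT_1+\cT_2=g$, where
$g=hG_1/e^2$. Up to $O(\epsilon^3)$ we find
\begin{equation}
F^A=\frac{G_2^A}{2e^3}\,\xi\xi'K_1K_2
\end{equation}
and
\begin{equation}
S^A=6k_BTG_2^AV+(3-2g)\,eG_2^AV^2\,\cL\!\left(\frac{eV}{2k_BT}\right).
\label{two}
\end{equation}
The antisymmetric noise is thus determined by two dc coefficients. At zero
temperature and $eV>0$,
\begin{equation}
\frac{S^A}{2eI^A}=3-2g .
\label{fano}
\end{equation}
For $g\to0$, Eq.~(\ref{two}) agrees with Eq.~(\ref{tunnel}), which was
derived independently.

\subsection{Multiterminal conductors}

Let reservoir $r$ have $\mu_r=\mu+eV_r$, the projector $\Pi_r$, and the
counting field $\lambda_r$. We put $\mu_{rs}=\mu_r-\mu_s$ and
$\epsilon=\max(k_BT,|eV_r|)$. In Eq.~(\ref{n}), $\lambda\Pi$ and
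$\lambda\tilde\Pi$ become $\Lambda=\sum_r\lambda_r\Pi_r$ and
$\tilde\Lambda=s^\dagger\Lambda s$. Equation~(\ref{F1}) and the power
counting of Sec.~II\,D are unchanged for small $\lambda_r$.

With $j=\Lambda-\tilde\Lambda$ and $\Omega=[\tilde\Lambda,\Lambda]$ we
have $w=1+j+(j^2+\Omega)/2+\cdots$. Hence $n=f+n_1+n_2+\cdots$, where
\[
n_1=fj(1-f),\qquad n_2=\tfrac12f(j^2+\Omega)(1-f)-fjfj(1-f).
\]
In terms of the map $\Phi(X)=fX(1-f)+(1-f)Xf$, direct multiplication gives
\begin{equation}
n_1+n_1^\dagger=\Phi(j),\qquad n_1-n_1^\dagger=[f,j],\qquad
n_2-n_2^\dagger=\tfrac12\Phi(\Omega)+\tfrac12[\Phi(j),j].
\label{Phi}
\end{equation}
The part of $F_0=h^{-1}\int dE\,\tr\ln(1-f+fw)$ that is quadratic in the
counting fields is $(4h)^{-1}\int dE\,\tr j\Phi(j)$. The quadratic part of
Eq.~(\ref{F1}) pairs $n_2-n_2^\dagger$ with $f-\theta(-\omega)$, and
$n_1+n_1^\dagger$ with $[f,j]$. By Eq.~(\ref{Phi}), every term contains
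$\Phi$ exactly once. The other factor in each pair integrates to a linear
function of the voltages that is independent of $T$.

The map $\Phi$ multiplies the block $(r,s)$ by
$f_r(1-f_s)+f_s(1-f_r)$. This function is even about $(\mu_r+\mu_s)/2$ and
has the integral $2k_BT+\mu_{rs}\cL(\beta\mu_{rs}/2)$. The correlations
$S_{ab}=2e^2\partial_{\lambda_a}\partial_{\lambda_b}F$ are therefore
\[
S_{ab}=\sum_{r\le s}\bigl[2k_BT+\mu_{rs}\cL(\beta\mu_{rs}/2)\bigr]
p_{ab}^{rs}+O(\epsilon^3),
\]
where the $p_{ab}^{rs}$ are polynomials of first degree in the voltages,
independent of $T$.

The terms with $\cL$ are $O(V^2)$ at fixed $T$. The terms with $2k_BT$ are
thus fixed by the known multiterminal version of
Eq.~(\ref{known})~\cite{SaitoUtsumi,Andrieux}. Its nonlinear part follows
on applying $(\partial_{\lambda_c}-\partial_{A_c})\partial_{A_a}
\partial_{A_b}$ at the origin to the vector form of Eq.~(\ref{FT}), with
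$A_r=\beta eV_r$. We write the current out of reservoir $a$ as
$I_a=\sum_bG_{a,b}V_b+\frac12\sum_{bc}G_{a,bc}V_bV_c$ and obtain
\begin{align}
S_{ab}={}&2k_BT(G_{a,b}+G_{b,a})
+2k_BT\sum_c\bigl[G_{a,bc}(B)+G_{b,ac}(B)-G_{c,ab}(-B)\bigr]V_c
\nonumber\\
&+\sum_{r<s}\cL\!\left(\frac{|\mu_{rs}|}{2k_BT}\right)S_{ab}^{rs}
+O(\epsilon^3).
\label{multi}
\end{align}
Here $S_{ab}^{rs}=|\mu_{rs}|p_{ab}^{rs}$, and $\sum_{r<s}S_{ab}^{rs}$ is
the noise at $T=0$. That noise is piecewise polynomial, and the polynomial
changes by $2\mu_{rs}p_{ab}^{rs}$ across the plane $V_r=V_s$. It therefore
determines each $S_{ab}^{rs}$, and Eq.~(\ref{multi}) has no free
parameter.

\subsection{Discussions}

We first confirm that the antisymmetric terms are present in a simple
device. Take a spin-degenerate AB ring with one level $\epsilon_d$ that
carries a weak on-site repulsion $U$. The Born formula
$\delta s=-2\pi i\,s\psi^\dagger\psi\,\delta\epsilon_d$ gives
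$\partial\cT/\partial\epsilon_d=2\pi\psi C\psi^\dagger$ for each spin.
Equations~(\ref{abc}) and (\ref{SA}) then give
\begin{equation}
G_2^A=\frac{4e^3}{h}\,U\,\frac{\partial\cT}{\partial\epsilon_d}\,
\psi J\psi^\dagger .
\end{equation}
The last factor is the antisymmetric part of the density injected into the
level from the left, so we recover the mechanism of
Ref.~\onlinecite{Sanchez}. For the ring of Ref.~\onlinecite{UtsumiSaito},
this factor is proportional to
$t_{\rm ref}\sqrt{\Gamma_L\Gamma_R}\sin\phi$. Here $t_{\rm ref}$ is the
amplitude of the reference arm, $\Gamma_{L,R}$ are the level widths, and
$\phi$ is the AB phase. It is generically nonzero. With
$t_{\rm ref}\propto\gamma$ and $\Gamma_R\propto\gamma^2$ one has
$G_2^A\propto\gamma^4$, so Eq.~(\ref{tunnel}) also relates nonzero
quantities.

Equation~(\ref{fano}) has a simple interpretation for degenerate spins,
where $3-2g=(1-2\cT)+2(1-\cT)$. The field-odd charge in the conductor is
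proportional to the current. Its average shifts the transmission and
changes the partition noise, which gives $1-2\cT$. Its fluctuation follows
that of the current and feeds back on it, which gives $2(1-\cT)$. Such
feedback is familiar from the cascade approach~\cite{Cascade,Nagaev} and
from the Hartree theory~\cite{UtsumiSaito}. The derivation above shows
that exchange and correlation leave the ratio unchanged.

This gives a test of microreversibility at $T\to0$, where both sides of
Eq.~(\ref{known}) vanish. For comparison, one may insert a frozen
self-consistent transmission $\cT+\alpha(B)V$ into Eq.~(\ref{F0}), in the
spirit of Ref.~\onlinecite{Forster}. The resulting function obeys the
global detailed balance $F(-A)=0$ but violates Eq.~(\ref{FT}) if $\alpha$
is not even in $B$. It gives the Fano factor $1-2\cT=1-g$ in place of
$3-2g$. For $1<g<3/2$ the two predictions have opposite signs, so they can
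be told apart without an absolute calibration of the noise.

Finally, we note the limits of the result. The error in Eq.~(\ref{main})
cannot be reduced in general. For one noninteracting channel with
$\cT(E)=1-\omega^2/E_0^2+\cdots$ and $\eta=0$, Eq.~(\ref{F0}) gives the
nonzero third-order remainder
\[
\frac{2e^2}{3hE_0^2}\bigl[\pi^2(k_BT)^2eV\cL-2k_BT(eV)^2\bigr].
\]
Equation~(\ref{main}) also presupposes an ideal voltage source and a
temperature at which $G_1$ and $G_2$ have saturated. In the ring of
Ref.~\onlinecite{NakamuraPRB}, $G_2$ depended markedly on temperature and
more than two channels were open. The ratios reported there,
$S_1^S/2k_BTG_2^S\simeq6.0$ and $S_1^A/6k_BTG_2^A\simeq1.6$, are not
explained by the present theory. The new terms are nevertheless sizable at
the bias used in that experiment. At $|eV|=4.6k_BT$, the second term of
Eq.~(\ref{two}) is $0.45(3-2g)$ times the first.

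\section{Conclusions}

We have extended the nonlinear fluctuation relations in a magnetic field
from $|eV|\ll k_BT$ to the whole crossover between thermal noise and shot
noise. For a local Fermi liquid, Eq.~(\ref{FCS}) gives the counting
statistics through second order in voltage and temperature. The noise at
finite temperature follows from the currents at $\pm B$ and the noise at
zero temperature, for any number of terminals. The antisymmetric Fano
factor is $3-2g$ in a single-mode conductor, and it is three for weak
tunneling at any bias with $|eV|\gg k_BT$. These predictions involve only
the current and its second cumulant. They have not yet been tested, and an
AB ring with a single-mode contact would be a suitable device.

\begin{thebibliography}{99}

\bibitem{Blanter} Ya. M. Blanter and M. B\"uttiker, Phys. Rep. {\bf 336},
1 (2000).

\bibitem{Tobiska} J. Tobiska and Yu. V. Nazarov, Phys. Rev. B {\bf 72},
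235328 (2005).

\bibitem{SaitoUtsumi} K. Saito and Y. Utsumi, Phys. Rev. B {\bf 78},
115429 (2008).

\bibitem{Andrieux} D. Andrieux, P. Gaspard, T. Monnai, and S. Tasaki, New
J. Phys. {\bf 11}, 043014 (2009).

\bibitem{Sanchez} D. S\'anchez and M. B\"uttiker, Phys. Rev. Lett.
{\bf 93}, 106802 (2004); B. Spivak and A. Zyuzin, {\it ibid.} {\bf 93},
226801 (2004).

\bibitem{Forster} H. F\"orster and M. B\"uttiker, Phys. Rev. Lett.
{\bf 101}, 136805 (2008); arXiv:0903.1431.

\bibitem{NakamuraPRL} S. Nakamura {\it et al.}, Phys. Rev. Lett.
{\bf 104}, 080602 (2010).

\bibitem{NakamuraPRB} S. Nakamura {\it et al.}, Phys. Rev. B {\bf 83},
155431 (2011); arXiv:1101.5850.

\bibitem{Barbier} M. Barbier and P. Gaspard, arXiv:1808.04791;
arXiv:2002.09730.

\bibitem{UtsumiSaito} Y. Utsumi and K. Saito, Phys. Rev. B {\bf 79},
235311 (2009). The injected density is given in Eq.~(9) of
arXiv:0810.1113.

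\bibitem{Lim} D. S\'anchez, Phys. Rev. B {\bf 79}, 045305 (2009); J. S.
Lim, D. S\'anchez, and R. L\'opez, {\it ibid.} {\bf 81}, 155323 (2010).

\bibitem{Nagaev} K. E. Nagaev, O. S. Ayvazyan, N. Yu. Sergeeva, and
M. B\"uttiker, Phys. Rev. Lett. {\bf 105}, 146802 (2010).

\bibitem{Levchenko} A. Levchenko, arXiv:2611.38419.

\bibitem{Tunnel} D. Rogovin and D. J. Scalapino, Ann. Phys. (N.Y.)
{\bf 86}, 1 (1974); E. V. Sukhorukov, G. Burkard, and D. Loss, Phys. Rev.
B {\bf 63}, 125315 (2001); L. S. Levitov and M. Reznikov, {\it ibid.}
{\bf 70}, 115305 (2004).

\bibitem{Mora} C. Mora, X. Leyronas, and N. Regnault, Phys. Rev. Lett.
{\bf 100}, 036604 (2008); C. Mora, P. Vitushinsky, X. Leyronas, A. A.
Clerk, and K. Le Hur, Phys. Rev. B {\bf 80}, 155322 (2009). The second
paper includes the field-symmetric noise of order $V^2$ for an
asymmetrically coupled Kondo dot.

\bibitem{Oguri} K. Tsutsumi {\it et al.}, arXiv:2110.03226; A. Oguri
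{\it et al.}, arXiv:2111.10483.

\bibitem{Levitov} L. S. Levitov, H.-W. Lee, and G. B. Lesovik, J. Math.
Phys. {\bf 37}, 4845 (1996).

\bibitem{Klich} I. Klich, in {\it Quantum Noise in Mesoscopic Physics},
edited by Yu. V. Nazarov (Kluwer, Dordrecht, 2003).

\bibitem{Nozieres} P. Nozi\`eres, J. Low Temp. Phys. {\bf 17}, 31 (1974);
K. Yamada, Prog. Theor. Phys. {\bf 53}, 970 (1975).

\bibitem{Hewson} A. C. Hewson, Phys. Rev. Lett. {\bf 70}, 4007 (1993). For
the use of ground-state vertices at finite bias, see A. Oguri, Phys. Rev.
B {\bf 64}, 153305 (2001).

\bibitem{Cascade} K. E. Nagaev, Phys. Rev. B {\bf 66}, 075334 (2002).

\end{thebibliography}
\end{document}
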